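# Exponential relaxation of noisy eroders without decoupling, and the bound 1/288 for Toom's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Maere and Ponselet proved exponential convergence to the plus phase for monotone eroders whose noise is weak and satisfies a decoupling condition. We remove that condition, and we allow memory and noise of infinite range. For Toom's North-East-Center rule we obtain the optimal rate $(C\varepsilon)^{n+1}$, and we prove exponential convergence for every noise level $\varepsilon<1/288$. Stability alone was previously known only below $1/12000$. We also treat random rules. In particular, we prove the shrinker conjecture of Swart, Szabó and Toninelli, together with exponential convergence.

## 1. Setting and previous results

Space-time is $\mathbb Z^d\times\mathbb Z$, and $t(v)$ is the time coordinate of a site $v$. Fix a finite set $U\subset\{t<0\}$ and put $h=\max_{u\in U}|t(u)|$. The sites of $v+U$ are the *parents* of $v$.

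Let $\phi:\{+,-\}^U\to\{+,-\}$ be monotone and non-constant. A set $A\subset U$ is a *plus set* if $\phi(\omega)=+$ whenever $\omega\equiv+$ on $A$. The rule is an *eroder* if the convex cones generated by its plus sets have only $0$ in common. This is Toom's criterion [To]. The main example is the North-East-Center (NEC) rule on $\mathbb Z^2$, which takes the majority of the spins at $x$, $x+(1,0)$ and $x+(0,1)$ at the previous time.

Put $Y=\{-h\le t\le -1\}$. A probabilistic cellular automaton (PCA) is given by a function $p:\{+,-\}^Y\to[0,1]$. We realize it with i.i.d. uniform variables $W_v$ on $[0,1)$:
$$X_v=-\quad\Longleftrightarrow\quad W_v<p(X_{v+Y}).$$
The process *starts from $\mu$ at time $s$* if its restriction to $\{s-h<t\le s\}$ has law $\mu$ and is independent of $W$. We write $X^s$ for the process that is all plus up to time $s$. For $K\ge1$, let $\mathcal B(K,\varepsilon)$ be the set of initial laws with
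$$\mu(\omega\equiv-\text{ on }\Lambda)\le K\varepsilon^{|\Lambda|}\qquad\text{for all finite }\Lambda .$$

**Convergence.** Toom [To] proved that eroders are exactly the rules whose all-plus state is stable under weak noise. Berezner, Krutina and Malyshev [BKM] proved exponential convergence for Stavskaya-type models.

The best general convergence theorem that I know is that of de Maere and Ponselet [MP]; see also [Po]. It assumes that $h=1$, that $p$ depends only on the parents, and that errors of both signs have probability at most $\varepsilon$. It also assumes *decoupling*: setting one spin equal to $\phi(\omega)$ changes each transition probability by a relative amount at most $\alpha<1/|U|$. For initial laws in $\mathcal B(K,\varepsilon)$ it gives convergence at speed $\sigma^n$, where $\sigma=|U|(\alpha+C\varepsilon^{\theta})$ and $\theta<1$.

Decoupling is a real restriction. It excludes the NEC rule with low-temperature thermal noise, $p=1/(1+e^{2\beta\Sigma})$ with $\Sigma$ the sum of the three spins, because there $\alpha\to1$ as $\beta\to\infty$.

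**The threshold for NEC.** Let $p_c$ be the critical noise when each site is independently forced to be minus. The best bound that I know is $p_c\ge1/12000$, due to Swart, Szabó and Toninelli [SST2]. Their simulations suggest $p_c\approx0.053$.

**Random rules.** Stability criteria appear in [SST1, SST2] and, in continuous time, in the work of Gray [Gr] and of Chakraborty and Lee [CL].

Following [SST2], a rule with $h=1$ is a *shrinker* if there are plus sets $A_i$, linear forms $\ell_i$ on $\mathbb R^d$ and numbers $\sigma_i\ge0$ such that
$$\textstyle\sum_i\ell_i=0,\qquad \sum_i\sigma_i>0,\qquad \ell_i\ge\sigma_i\text{ on }A_i .$$
The shrinker conjecture of [SST2] says that the automaton applying a shrinker with probability $r>0$, and the identity otherwise, is stable. That paper proves it for the cooperative branching rule, with tolerated noise of order $r^2$, and conjectures that the true order for this rule is $r$.

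## 2. New results

The dual of an intersection of polyhedral cones is the sum of their duals. Hence an eroder has plus sets $A_1,\dots,A_q$ and linear forms $L_1,\dots,L_q$ on space-time with
$$L_i\ge0\text{ on }A_i,\qquad L_1+\dots+L_q=t. \tag{1}$$
Put $L_0=-t$, $A_0=U$, and
$$D=\{u-u':u,u'\in U\cup\{0\},\ u\ne u'\},\qquad \gamma=\max_{w\in D}\sum_{i=0}^q\max(L_i(w),0).$$
The term $i=0$ shows that $\gamma\ge h$.

We use two hypotheses on the noise.

- **(H1)** $p(\omega)\le\varepsilon$ whenever $\phi(\omega_U)=+$.
- **(H2)** There are $c_y\ge0$ with $\sum_{y\in Y}c_y\le\varepsilon$ such that $|p(\omega)-p(\omega')|\le\sum_y c_y\mathbf 1\{\omega_y\ne\omega'_y\}$ whenever $\omega_U=\omega'_U$.

If $p$ depends only on the parents, as in [MP], then **(H2) holds automatically**.

We say that the PCA *relaxes at speed* $(\delta_n)$ if two things hold. First, $Z_v=\lim_{s\to-\infty}X^s_v$ exists almost surely for all $v$. Second, every process $X$ started at time $0$ from a law $\mu\in\mathcal B(K,\varepsilon)$ satisfies
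$$\mathbb P(X_{(x,n)}\ne Z_{(x,n)})\le 2K\delta_n\qquad(x\in\mathbb Z^d,\ n\ge0). \tag{2}$$

Under (H2) the function $p$ is continuous, so $Z$ is a stationary trajectory of the PCA. Let $\mu^+$ be the law of one of its time layers. For continuous $f$, (2) gives the estimate studied in [MP]:
$$|\mathbb E f(X_{(\cdot,n)})-\mu^+(f)|\le2K\delta_n\sum_x\operatorname{osc}_x f ,$$
where $\operatorname{osc}_xf$ is the largest change in $f$ caused by changing the spin at $x$.

If the PCA has finite range $\rho$, then (2) also gives decay of space-time correlations. Let $f,g$ depend on finite space-time sets $\Lambda,\Lambda'$ at sup-distance greater than $2\rho n$. Replacing each $Z_v$ by $X_v^{t(v)-n}$ makes $f$ and $g$ independent. Therefore
$$|\operatorname{Cov}(f(Z),g(Z))|\le8\|f\|_\infty\|g\|_\infty(|\Lambda|+|\Lambda'|)\,\delta_n .$$

**Theorem A.** For every eroder there is a constant $C$ such that every PCA satisfying (H1) and (H2) with $\varepsilon\le1/(2C)$ relaxes at speed
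$$\delta_n=(C\varepsilon)^{1+n/\gamma}.$$
For NEC one can take $\gamma=1$.

Section 7 shows that this speed is optimal for NEC up to the value of $C$, and that (H2) cannot be dropped for long-range noise.

**Theorem B.** Let $\phi$ be the NEC rule. Let $p$ be any function of the three parents satisfying (H1) with $\varepsilon<1/288$. Then the PCA relaxes at speed
$$\delta_n=\tfrac16(288\,\varepsilon)^{1+2n/3},$$
and $\mu^+(\omega_0=-)\le\frac{27}8\varepsilon$. In particular, $p_c\ge1/288$.

For the third theorem, let $S$ be any finite alphabet with a distinguished letter $+$, and read "minus" as "not $+$". Let $\mathcal N=\{-\rho,\dots,\rho\}^d$ with $\rho\ge1$. Attach to the sites i.i.d. pairs $(\Phi_v,\Psi_v)$ of random maps $S^{\mathcal N}\to S$, not necessarily monotone. The maps $\Phi_v$ define the unperturbed dynamics, and $\Phi^n$ denotes its evolution from time $0$ to time $n$. The processes $X$ and $X^s$ now evolve by the maps $\Psi_v$. Assume, for some $r\in(0,1]$, that
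$$\Phi_v(+,\dots,+)=+,\qquad\mathbb P(\Phi_v\ne\mathrm{id})\le r,\qquad\mathbb P(\Psi_v\ne\Phi_v)\le\varepsilon r ,$$
where $\mathrm{id}(\omega)=\omega_0$.

Every range-$\rho$ PCA whose transition probabilities are within $\varepsilon r|S|^{-|\mathcal N|}$ in total variation of the unperturbed ones has this form. To see this, couple the two outputs optimally for each input.

**Theorem C.** Suppose there are linear forms $\ell_1,\dots,\ell_q$ on $\mathbb R^d$ with sum $0$, numbers $s_i$ with positive sum, and a function $\eta(u)=o(u^{-d})$ as $u\to\infty$, such that for all $i$ and $n\ge1$,
$$\mathbb P\big(\exists\,\omega:\ \omega\equiv+\text{ on }\{\ell_i\ge s_irn\},\ \Phi^n(\omega)_0\ne+\big)\le\eta(rn). \tag{3}$$
Then there are $\varepsilon_0,c,C>0$, depending only on $d,\rho,(\ell_i),(s_i),\eta$, such that for $\varepsilon\le\varepsilon_0$:

1. The perturbed process relaxes at speed $Ce^{-crn}$.
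2. Estimate (2) also holds, with $K=1$, for every i.i.d. initial law such that $\mathbb P(\Phi^n(\omega)_0\ne+)\le\eta(rn)$ for all $n\ge1$.

Moreover, $\mu^+(\omega_0\ne+)\to0$ as $\varepsilon\to0$, uniformly in $r$.

**Corollary D.**

1. The shrinker conjecture holds. For each shrinker, noise up to $\varepsilon_0r$ is tolerated and relaxation has speed $Ce^{-crn}$, with constants independent of $r$.
2. For each $\pi<1/2$ and each finite range, all sufficiently weak perturbations of NEC of that range converge exponentially fast to $\mu^+$ from the i.i.d. law with minus density $\pi$.

The value $1/2$ is optimal, because symmetric noise preserves the spin-flip symmetry of the law with density $1/2$. All these results concern weak noise; they do not reach the critical point.

**Sources of the methods.** Poles and their linear forms are due to Toom [To]; see also [Ga, SST1]. Controlling a path of influence by Toom graphs is the idea of [MP]. We replace their expansion by disagreement percolation [BM]. A proof that minus sites do not percolate is sketched in [MT]. Exponential weights built from the linear forms appear in [SST2], and our three-point bound is in the spirit of tree-graph inequalities [AN]. Comparison with an eroder on blocks follows the idea of [BG, Gr, CL].

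**A common reduction.** For summable $(\delta_n)$, it suffices to prove
$$\mathbb P(X_v\ne X^0_v)\le K\delta_{t(v)}\qquad(t(v)\ge0) \tag{4}$$
in two cases: $X=X^s$ with $s\le0$ and $K=1$, and $X$ started from $\mu$ at time $0$.

Indeed, translating the first case in time gives $\mathbb P(X_v^{s-1}\ne X^s_v)\le\delta_{t(v)-s}$. So $Z$ exists by Borel–Cantelli, and $\mathbb P(Z_v\ne X_v^0)\le\delta_{t(v)}$. The second case then gives (2). We assume $\varepsilon>0$ throughout.

## 3. Long clusters contain many errors

This section uses only the data $U,A_i,L_i$ and property (1). Two sites are *adjacent* if their difference lies in $D$.

A pair of sets $E\subset M$ of sites is *admissible* if time is bounded below on $M$ and
$$(v+A_i)\cap M\ne\emptyset\qquad\text{for all }v\in M\setminus E\text{ and all }i .$$
The elements of $E$ are called *errors*.

We will use two observations.

- To study finitely many sites in one component of $M$, we may assume that $M$ is finite. Take a finite connected set containing them and close it under taking parents in $M$. The result, with the errors it contains, is finite and admissible.
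- We can build a finite $M$ by inserting its sites in order of time, each with its edges to earlier sites. When $v$ is inserted, its parents in $M$ are present and pairwise adjacent. They therefore lie in one current component.

**Lemma 1.** There is a constant $C_0$ with the following property. Let $(M,E)$ be admissible, and let $u,v$ lie in one component of $M$, with $t(u)\le t(v)$. Then this component contains a finite connected set $G\ni u,v$ such that
$$|G\cap E|\ge1+\frac{t(v)-t(u)}\gamma,\qquad |G|\le C_0|G\cap E| .$$

*Proof.* Put $L_0'=-t$ and $L_i'=(q+1)L_i-t$ for $i\ge1$. Both families $(L_i)_{i=0}^q$ and $(L_i')_{i=0}^q$ sum to zero. On $A_i$ we have $L_i\ge0$ and $L_i'\ge1$. Define $\gamma'$ like $\gamma$, using the $L_i'$.

Build $M$ as follows. Insert an error as an isolated vertex. Insert a non-error together with its edges to its parents. In both cases, then add its remaining edges to earlier sites one at a time.

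We claim the following at every stage. For every component $\Gamma$ and all *poles* $z_0,\dots,z_q\in\Gamma$, not necessarily distinct, there is a connected $G\subset\Gamma$ containing the poles such that, with $k=|G\cap E|$,
$$\sum_iL_i(z_i)\le\gamma(k-1),\qquad |G\setminus E|+\sum_iL_i'(z_i)\le\gamma'(k-1). \tag{5}$$

*Inserting an error $w$.* The new component is $\{w\}$, and $G=\{w\}$ works.

*Inserting a non-error $w$.* The site joins the component of its parents. If no pole equals $w$, there is nothing to prove. Otherwise move each pole $z_i=w$ to a site of $(w+A_i)\cap M$. Take the set given by induction for the moved poles, and add $w$ to it. Moving the poles back to $w$ does not increase $\sum L_i(z_i)$, and it decreases $\sum L_i'(z_i)$ by at least $1$. This pays for the new non-error.

*Adding an edge $w'w''$ between different components $\Gamma'\ni w'$ and $\Gamma''\ni w''$.* If all poles are on one side, there is nothing to prove. Otherwise let $I=\{i:z_i\in\Gamma'\}$. In $\Gamma'$, use the poles $z_i'=z_i$ for $i\in I$ and $z_i'=w'$ for $i\notin I$. In $\Gamma''$, use $z_i''=w''$ for $i\in I$ and $z''_i=z_i$ for $i\notin I$.

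The resulting sets $G',G''$ are disjoint, and their union $G$ is connected and contains the poles. Since $\sum_iL_i=0$,
$$\sum_iL_i(z_i)=\sum_iL_i(z_i')+\sum_iL_i(z_i'')+\sum_{i\in I}L_i(w'-w'')\le\gamma(k'-1)+\gamma(k''-1)+\gamma .$$
The right side is $\gamma(k-1)$. The same computation applies to the $L_i'$. This proves the claim.

Finally take $z_0=u$ and $z_1=\dots=z_q=v$. Both sums in (5) equal $t(v)-t(u)\ge0$. The lemma follows with $C_0=\gamma'+1$. ∎

A *certificate of order $k$ at $v$* is a triple $(G,F,u)$ in which $G$ is connected, $u,v\in G$, $F\subset G$, $|F|=k$ and $|G|\le C_0k$. At most $|D|^{2j}$ connected sets of size $j$ contain $v$. Hence there are at most $C_1^k$ such certificates, for some constant $C_1$. Summing over $k\ge1+n/\gamma$ gives the following.

**Proposition 2.** Let $(M,E)$ be a random admissible pair such that
$$\mathbb P(F\subset E)\le K\varepsilon^{|F|}\qquad\text{for all finite }F. \tag{6}$$
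If $2C_1\varepsilon\le1$ and $n\ge0$, the probability that $v$ lies in $M$ and its component meets $\{t\le t(v)-n\}$ is at most $K(2C_1\varepsilon)^{1+n/\gamma}$. ∎

## 4. Proof of Theorem A

Let $X$ start at a time $s\le0$ from a law in $\mathcal B(K,\varepsilon)$. This covers both cases of (4). Increase the $c_y$ so that $\sum_yc_y=\varepsilon$.

**Labels.** For each site $v$ with $t(v)>s$, we choose disjoint sets $S_y\subset[0,1)$, $y\in Y$, of Lebesgue measures $c_y$. They depend only on the past of the two processes.

Suppose first that $t(v)\ge1$ and that $X$ and $X^0$ agree on $v+U$. Let $I$ be the half-open interval between $p(X_{v+Y})$ and $p(X^0_{v+Y})$. Choose an interval $I^*\supset I$ of length $\varepsilon$. If the common value of $\phi$ is $+$, take $I^*=[0,\varepsilon)$, as (H1) allows.

By (H2), we can partition $I^*$ into sets $S_y$ so that $I$ is covered by those with $X_{v+y}\ne X^0_{v+y}$. For example, lay the sets out cyclically in $I^*$, starting at the left end of $I$, with the disagreeing $y$ first.

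In all other cases, use a fixed partition of $[0,\varepsilon)$.

Give $v$ the *label* $y$ if $W_v\in S_y$, and no label if there is no such $y$. The conditional law of the label given the past is always the same. So the labels are i.i.d. and independent of the initial condition.

Let $E$ consist of the labelled sites and the initial minus sites of $X$. Then (6) holds. Let $M$ be the union of $E$ and the minus sites of $X$ and $X^0$.

If $\phi$ prescribes $+$ at $v$ for one of the processes, then $\bigcup_yS_y=[0,\varepsilon)$. By (H1), that process is plus at $v$ unless $v$ is labelled. So a minus site outside $E$ has a minus parent in every plus set. Thus $(M,E)$ is admissible.

**Disagreement chains.** Suppose the processes disagree at $w$, with $t(w)\ge1$. By construction, either they disagree at a parent of $w$, or $w$ has a label $y$ and they disagree at $w+y$. A disagreement at $v$, with $t(v)=n$, therefore gives a backward chain in $M$ from $v$ to $\{t\le0\}$.

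Put $a_0=v$. Given $a_j$, let $b_j$ be the last site of the chain in the component of $a_j$. If the chain continues after $b_j$, let $a_{j+1}$ be its next site. This produces pairs $(a_j,b_j)$, $0\le j\le l$, in distinct components of $M$. For $j<l$, the step from $b_j$ leaves a component, so $b_j$ has a label $y_j$ and $a_{j+1}=b_j+y_j$.

Lemma 1 gives certificates $(G_j,F_j,b_j)$ at $a_j$, with $F_j=G_j\cap E$. The sets $F_j$ are disjoint, and $b_j\in F_j$ for $j<l$. Put $N=\sum_j|F_j|$. Since $h\le\gamma$,
$$n\le\sum_{j=0}^l\gamma(|F_j|-1)+lh\le\gamma(N-1).$$

Fix such a sequence of certificates and labels. The probability that all the $F_j$ lie in $E$ and that $b_0,\dots,b_{l-1}$ carry these labels is at most
$$K\varepsilon^N\prod_{j<l}\frac{c_{y_j}}\varepsilon .$$
Each sum over $y_j$ contributes a factor $1$. There are $2^{N-1}$ ways to write $N$ as an ordered sum of positive integers. Hence, if $2C_1\varepsilon\le1/2$,
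$$\mathbb P(X_v\ne X_v^0)\le K\sum_{N\ge1+n/\gamma}2^{N-1}(C_1\varepsilon)^N\le K(2C_1\varepsilon)^{1+n/\gamma}.$$
This is (4) with $C=2C_1$.

**The NEC rule.** Change coordinates by $(x_1,x_2,t)\mapsto(-x_1,-x_2,t+x_1+x_2)$. Then $t(v)=v_1+v_2+v_3$, and the parents of $v$ are $v-e_1,v-e_2,v-e_3$. Take $A_i=\{-e_j:j\ne i\}$ and $L_i(v)=v_i$. The set $D$ consists of the vectors $\pm e_j$ and $e_j-e_k$, so $\gamma=1$. ∎

## 5. Proof of Theorem B

We keep the coordinates just introduced. We replace certificates by objects that do not record individual steps, and so are far fewer.

### 5.1. Arms and tripods

Put
$$Q_i=\{x\in\mathbb Z_{\ge0}^3:x_i=0\},\qquad R_i=Q_i+\{e_j-e_k:j\ne k\}.$$
Note that $Q_i+e_i\subset R_i$, since $e_i=e_j+(e_i-e_j)$.

An *$i$-arm from $x$ to $y$* is a finite object defined recursively. It consists of:

- sites $x=x_0,x_1,\dots,x_m$, with $m\ge0$ and $y-x_m\in Q_i$;
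- sites $w_1,\dots,w_m$, with $w_l-x_{l-1}\in R_i$;
- for each $1\le l\le m$ and each of the two indices $j\ne i$, a $j$-arm from $x_l$ to $w_l$.

The data with index $l\ge1$ form the $l$-th *link*. The arm *uses* the sites $x_1,\dots,x_m$ and all sites used by its sub-arms, counted with multiplicity.

A *tripod* with centre $o$ and ends $(z_1,z_2,z_3)$ consists of an $i$-arm from $o$ to $z_i$ for each $i$. It uses $o$ and the sites used by its arms.

**Lemma 3.** If $(M,E)$ is admissible, any three sites of one component are the ends of a tripod whose used sites are distinct errors of that component.

*Proof.* Build $M$ in order of time. This time, insert every site together with its edges to its parents. Then add its remaining edges to earlier sites, which have the form $e_j-e_k$, one at a time. We check that the statement holds for the current components at each stage.

*Inserting $v$ with no parent in $M$.* Then $v\in E$. Use the tripod with centre $v$ and no links.

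*Inserting $v$ with a parent in $M$.* Move each end $z_i=v$ to a parent $v-e_j\in M$, choosing $j\ne i$ if possible. Take the tripod given by induction. If $j\ne i$, then $e_j\in Q_i$, so the same data also define an $i$-arm ending at $v$.

Otherwise $v-e_i$ is the only parent of $v$ in $M$. This happens for at most one $i$, and it forces $v\in E$. Append to the $i$-arm the link $w_{m+1}=x_{m+1}=v$, whose sub-arms have no links. This is allowed because $Q_i+e_i\subset R_i$. The only newly used site is $v$.

*Joining two components by an edge $w'w''$.* We may assume that the component of $w''$ contains exactly one of the three ends, say $z_i$. In the component of $w'$, take a tripod with $z_i$ replaced by $w'$. In the other component, take a tripod with centre $o''$, with $i$-th end $z_i$, and with its other two ends at $w''$.

Append to the $i$-arm of the first tripod the link $w_{m+1}=w''$, $x_{m+1}=o''$. Its sub-arms are the two arms from $o''$ to $w''$. This is allowed because $w'-x_m\in Q_i$, so $w''-x_m\in R_i$. Then continue with the $i$-arm from $o''$ to $z_i$. The used sites are distinct because the two components are disjoint. ∎

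**Lemma 4.** A tripod with ends $(u,v,v)$ uses at least $1+(v-u)_2+(v-u)_3$ sites.

*Proof.* We claim that a $1$-arm with displacement $x$ that uses $n$ sites satisfies
$$x_1\le n,\qquad x_2\ge-n,\qquad x_3\ge-n,\qquad x_2+x_3\ge-n ,$$
and symmetrically for the other types.

Argue by induction on $n$. Vectors in $Q_1$ satisfy these inequalities with $n=0$, and vectors in $R_1$ satisfy them with $n=1$. A link has displacement $x_l-x_{l-1}=a-b$. Here $a\in R_1$, and $b$ is the common displacement of a $2$-arm and a $3$-arm, which use $n_2$ and $n_3$ sites. By induction, $b_1\ge-n_2$, $b_2\le n_2$ and $b_3\le n_3$. So $a-b$ satisfies the inequalities with $1+n_2+n_3$ in place of $n$. Summing over the links proves the claim.

Now let the three arms of the tripod use $n_1,n_2,n_3$ sites. Write $v-u=(v-o)-(u-o)$. The claim gives $(v-u)_2+(v-u)_3\le n_2+n_3+n_1$. ∎

### 5.2. Counting arms

Put $\varepsilon_1=1/288$. Let $T_i(x)$ be the sum of $\varepsilon_1^{\#\text{used sites}}$ over all $i$-arms from $0$ to $x$. Define
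$$\lambda_i(x)=2^{3x_i-t(x)},\qquad g_i=\lambda_iT_i,\qquad \mathsf q_i=\lambda_i\mathbf 1_{Q_i},\qquad \mathsf r_i=\lambda_i\mathbf 1_{R_i}.$$
Each $\lambda_i$ is multiplicative, and $\lambda_1\lambda_2\lambda_3=1$. So, for $\{i,j,k\}=\{1,2,3\}$, the definition of an arm gives
$$g_i=\sum_{m\ge0}(\varepsilon_1\,\mathsf r_i*\mathsf b_i)^{*m}*\mathsf q_i,\qquad\text{where }\mathsf b_i(x)=g_j(-x)g_k(-x). \tag{7}$$

We use the translation-invariant norms
$$\|f\|_{ij}=\sum_{x_i}\ \sup_{x_j}\Big(\sum_{x_k}f(x)^2\Big)^{1/2}.$$
They satisfy
$$\|f\|_\infty\le\|f\|_{ij},\qquad\|f*f'\|_{ij}\le\|f\|_{ij}\|f'\|_1,\qquad\|ff'\|_1\le\|f\|_{ij}\|f'\|_{ji}. \tag{8}$$
For the last inequality, apply Cauchy–Schwarz in $x_k$. Then bound the first factor by its supremum over $x_j$ and the second by its supremum over $x_i$.

**Lemma 5.** For $i\ne j$, we have $\|g_i\|_{ij}\le3/2$ and $\|g_i\|_1\le64/9$.

*Proof.* We first estimate $\mathsf q_i$ and $\mathsf r_i$. By symmetry, take $i=1$ and $j=2$. Since $\mathsf q_1(0,a,b)=2^{-a-b}$ for $a,b\ge0$,
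$$\|\mathsf q_1\|_1=4,\qquad\|\mathsf q_1\|_{12}=\sqrt{4/3}.$$
The set $R_1$ has three layers.

- In $\{x_1=1\}$, it consists of the points with $x_2,x_3\ge-1$, except $(1,-1,-1)$. The mass of $\mathsf r_1$ there is $4(16-4)=48$.
- In $\{x_1=0\}$, it is the union of the two sets $Q_1\pm(e_2-e_3)$. The mass is $4+4-1=7$.
- In $\{x_1=-1\}$, it is contained in $Q_1-e_1$. The mass is at most $1$.

Thus $\|\mathsf r_1\|_1\le56$.

Next we show that $\|\mathsf r_1*\mathsf q_1\|_{12}\le24$. We use
$$\sum_{b\ge0}4^{-b}=\tfrac43,\qquad\sum_{b\ge0}(b+1)4^{-b}=\tfrac{16}9,\qquad\sum_{b\ge0}(b+1)^24^{-b}=\tfrac{80}{27}.$$
In the layer $x_1=1$, for $a,b\ge0$,
$$(\mathsf r_1*\mathsf q_1)(1,a-1,b-1)=16\cdot2^{-a-b}\big((a+1)(b+1)-1\big).$$
The sum over $b$ of the squares is $16^2$ times
$$4^{-a}\Big(\tfrac{80}{27}(a+1)^2-\tfrac{32}9(a+1)+\tfrac43\Big).$$
For $a=0,1,2$ this equals $\frac{20}{27},\frac{41}{27},\frac{13}{12}$. For $a\ge3$ it is at most $\frac{20}{27}$. So this layer contributes $16\sqrt{41/27}<20$ to the norm.

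On the other two layers, $\mathsf r_1$ is bounded by a sum of three translates of $\mathsf q_1$, with coefficients $1,1,\frac14$. Also
$$\|\mathsf q_1*\mathsf q_1\|_{12}=\sup_{a\ge0}(a+1)2^{-a}\sqrt{80/27}=\sqrt{80/27},$$
the supremum being over integers. These layers therefore contribute at most $\frac94\sqrt{80/27}<4$. This proves the bound $24$.

Now restrict to arms of bounded nesting depth, and use induction on that bound. Arms without links give $\mathsf q_i$, which satisfies the lemma. Suppose the functions counting the sub-arms have norms at most $3/2$. Then (8) gives
$$\varepsilon_1\|\mathsf b_i\|_1\le\tfrac1{288}\cdot\tfrac94=\tfrac1{128}.$$
By (7) and (8), at the next depth,
$$\|g_i\|_{ij}\le\sqrt{\tfrac43}+\sum_{m\ge1}\frac{24\cdot56^{m-1}}{128^m}=\sqrt{\tfrac43}+\tfrac13<\tfrac32,\qquad \|g_i\|_1\le\frac4{1-56/128}=\tfrac{64}9 .$$
Monotone convergence removes the restriction on depth. ∎

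### 5.3. Conclusion

Use the pair $(M,E)$ of Section 4. Since $p$ depends only on the parents, every disagreement at a positive time has a disagreeing parent. So a disagreement at $v$, with $t(v)=n$, connects $v$ in $M$ to a site $u$ with $t(u)\le0$.

At the cost of a factor $3$, suppose that the first coordinate of $v-u$ is its smallest. Then
$$\lambda_1(v-u)\le1,\qquad(v-u)_2+(v-u)_3\ge2n/3 .$$
By Lemmas 3 and 4, there is a tripod with ends $(u,v,v)$ that uses $k\ge1+2n/3$ distinct errors. By (6), for a given tripod this has probability at most
$$K\varepsilon^k\le K(288\varepsilon)^{1+2n/3}\varepsilon_1^k .$$
The sum of $\varepsilon_1^k$ over tripods with centre $o$ and these ends is
$$\varepsilon_1T_1(u-o)T_2(v-o)T_3(v-o)=\varepsilon_1\lambda_1(v-u)\,g_1(u-o)\,g_2(v-o)g_3(v-o).$$
Summing over $u$ and $o$, and using Lemma 5 and (8), gives
$$\mathbb P(X_v\ne X_v^0)\le3K(288\varepsilon)^{1+2n/3}\cdot\frac1{288}\cdot\frac{64}9\cdot\frac94=\frac K6(288\varepsilon)^{1+2n/3}.$$
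This is (4).

Finally take $X=X^s$ and apply Lemma 3 with ends $(v,v,v)$. Since $\varepsilon^k\le\varepsilon\varepsilon_1^{k-1}$,
$$\mathbb P(v\in M)\le\varepsilon\|g_1g_2g_3\|_1\le\varepsilon\cdot\tfrac32\cdot\tfrac94 .$$
Letting $s\to-\infty$ gives the bound on $\mu^+(\omega_0=-)$. ∎

## 6. Random rules

### Proof of Theorem C

Assume $\varepsilon\le1$. Call $v$ *active* if $\Phi_v$ or $\Psi_v$ differs from the identity. This has probability at most $2r$.

An *influence path* goes backward in time. It may always step from $(x,t)$ to $(x,t-1)$. From an active site it may step to any site of $(x+\mathcal N)\times\{t-1\}$. Disagreements can be traced back along influence paths.

**The coarse eroder.** Put $\kappa_i=|s_i|+\max_{[-1,1]^d}|\ell_i|$. Fix a positive integer $J$ with
$$\Delta:=\sum_i(s_iJ-\kappa_i)>0,$$
and put $R=24\rho|\mathcal N|J$. Define
$$U=\{(y,-1):|y|_\infty\le2R+1\},\qquad A_i=\{(y,-1)\in U:\ell_i(y)\ge s_iJ-\kappa_i\},$$
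$$L_i(y,t)=\big(\ell_i(y)+(s_iJ-\kappa_i)t\big)/\Delta .$$
These data satisfy (1). They do not depend on $r$, or on the block size chosen next.

**Blocks.** Let $m\ge\rho$ be an integer and $\tau=\lceil Jm/r\rceil$, so that $Jm\le r\tau\le Jm+1$. Put
$$B_z=mz+\{0,\dots,m-1\}^d,\qquad B_z^*=\bigcup_{|y|_\infty\le R}B_{z+y}.$$
*Window $k$* consists of the updates from time $(k-1)\tau$ to time $k\tau$. Declare the coarse site $(z,k)$ an error if one of the following occurs in this window.

- (a) An influence path from $B_z$ leaves $B_z^*$.
- (b) $\Psi_v\ne\Phi_v$ at some site with position in $B_z^*$.
- (c) For some $i$ and $x\in B_z$, the event in (3) with $n=\tau$ occurs, translated to $x$ and to this window.

Event (a) is determined by the maps in $B_z^*$ during the window. When (a) fails, these maps also determine the final values on $B_z$ as functions of the starting values on $B_z^*$. So the union of (a)–(c) depends only on these maps.

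A path in (a) may be extended vertically to the top of the window. It makes at least $j=Rm/\rho$ non-vertical steps. Hence
$$\mathbb P(\mathrm a)\le m^d\binom\tau j(2r|\mathcal N|)^j\le m^d\Big(\frac{4e}{24}\Big)^j\le m^d2^{-j}.$$
Also $\mathbb P(\mathrm b)\le2Jm|B_0^*|\varepsilon$ and $\mathbb P(\mathrm c)\le qm^d\eta(r\tau)$.

We now treat the cases of (4).

- If $X=X^s$, use the levels $k\ge k_0$, where $k_0\tau\le s$. Before its starting time, each process is all plus, and we regard it as evolving by $\Phi$.
- If $X$ starts from $\mu\in\mathcal B(K,\varepsilon)$, use the levels $k\ge1$. Also declare $(z,1)$ an error if the initial configuration is not all plus on $B_z^*$. For $l$ disjoint such regions, this happens in all of them with probability at most $K(|B_0^*|\varepsilon)^l$.
- If $X$ starts from an i.i.d. law as in part 2, use the levels $k\ge1$. Also declare $(z,1)$ an error if $\Phi^\tau$ of the initial configuration is not all plus on $B_z$. This has probability at most $m^d\eta(r\tau)$. The enlarged error event depends only on the maps and initial values in $B_z^*$.

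Let $E$ be the set of errors. Every finite set $F$ of coarse sites has a subset of size at least $|F|/(2R+1)^d$ whose space-time regions are disjoint. Consequently, for any $\varepsilon_*>0$, we can take first $m$ large and then $\varepsilon$ small, both independently of $r$, so that
$$\mathbb P(F\subset E)\le K\varepsilon_*^{|F|}\qquad\text{for all finite }F.$$

**Admissibility.** Let $M$ consist of $E$ and all $(z,k)$ such that $X$ or $X^0$ is not all plus on $B_z$ at time $k\tau$. At the lowest level, $M$ and $E$ coincide.

Let $(z,k)\notin E$ be at a higher level, and suppose that $(z,k)+A_i$ misses $M$. If $x\in B_z$, $x'\in B_{z+y}$ and $\ell_i(x'-x)\ge s_ir\tau$, then $\ell_i(y)\ge s_iJ-\kappa_i$. So at time $(k-1)\tau$ both processes are plus on
$$B_z^*\cap\{x':\ell_i(x'-x)\ge s_ir\tau\}.$$
Since (a) fails, we may replace the values outside $B_z^*$ by $+$ without changing the outcome on $B_z$. Since (b) and (c) fail, both processes are plus at $(x,k\tau)$. Thus $(z,k)\notin M$, and $(M,E)$ is admissible.

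**Disagreements.** Follow a path of disagreements backward through window $k\ge2$, from a block $B_{z_0}$ to a block $B_{z'}$. Both $(z_0,k)$ and $(z',k-1)$ lie in $M$. We show that they are connected in $M$.

If the path leaves $B^*_{z_j}$ after its visit to $B_{z_j}$, then $(z_j,k)\in E$ by (a). In that case let $B_{z_{j+1}}$ be the block in which it first lands outside $B_{z_j}^*$, so that $|z_{j+1}-z_j|_\infty\le R+1$. For the last index $l$ we have $|z'-z_l|_\infty\le R$. If $l=0$, the two coarse sites are adjacent. Otherwise
$$(z_0,k),\dots,(z_{l-1},k),(z',k-1)$$
is a path in $M$.

A disagreement at time $k\tau$ therefore gives a coarse cluster from level $k$ to level $1$. By Proposition 2, its probability is at most $K(2C_1\varepsilon_*)^{1+(k-1)/\gamma}$. Fix $\varepsilon_*=1/(4C_1)$ and a corresponding $m$.

For a time between $k\tau$ and $(k+1)\tau$, sum over influence paths back to time $k\tau$. They are independent of the processes at that time. Their expected number is at most $(1+2r|\mathcal N|)^\tau\le e^{4|\mathcal N|Jm}$. Times below $\tau$ are covered by enlarging $C$. This proves (4) with $\delta_n=Ce^{-crn}$.

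Finally, Proposition 2 with $n=0$, applied to $X=X^s$ as $s\to-\infty$, gives $\mu^+(\omega_0\ne+)\le2C_1\varepsilon_*$. Here $\varepsilon_*$ can be taken arbitrarily small as $\varepsilon\to0$. ∎

### Proof of Corollary D

**Part 1.** We verify (3) with $s_i=\theta\sigma_i$, for a small $\theta>0$.

Suppose that $\omega$ is plus on $\{\ell_i\ge\theta\sigma_irn\}$ and that the origin is minus at time $n$. Trace a path of minus sites back to time $0$. It stays in place where the identity is applied, and takes a step in $A_i$ where $\phi$ is applied. Let $j$ be the number of steps of the second kind. The endpoint is minus and satisfies $\ell_i\ge j\sigma_i$. Since $\sigma_i\ge0$, this forces $j<\theta rn$.

Sum the weights $(2|A_i|)^{-j}$ over all paths obeying this stepping rule. The expectation of the sum is $(1-r+r/2)^n$. By Markov's inequality, the probability in (3) is at most
$$(2|A_i|)^{\theta rn}e^{-rn/2}\le e^{-rn/4}$$
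for small $\theta$, independently of $r$. So Theorem C applies.

**Part 2.** NEC is a shrinker, with forms $-x_1,-x_2,x_1+x_2$ and $(\sigma_i)=(0,0,1)$. Take $r=1$. It remains to show that, without noise, a site is minus at time $n$ with exponentially small probability. The connection with percolation that we use is from [BFMM].

Use the coordinates of Section 5. Each time layer, with the edges $e_j-e_k$, is a triangular lattice. Let $v$ be minus, with $t(v)=n$. Put $S_0=\{v\}$, and let $S_{l+1}$ be the set of minus parents of sites of $S_l$.

Each $S_l$ is connected, by induction. The minus parents of one site are pairwise adjacent. Adjacent minus sites $a$ and $a'=a+e_1-e_2$ share the parent $a-e_2$. If this parent is plus, then the adjacent sites $a-e_3$ and $a'-e_3$ are both minus. The other edge directions are symmetric.

For each $i$, following minus parents in $A_i$ gives a site $z^{(i)}\in S_n$ with $z^{(i)}_i=v_i$. Then
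$$\big(z^{(2)}_2-z^{(1)}_2\big)+\big(z^{(3)}_3-z_3^{(1)}\big)=n .$$
So one of at most $(n+1)^2$ initial sites lies in a minus cluster of diameter at least $n/2$. For site percolation on the triangular lattice with density $\pi<1/2$, cluster diameters have exponential tails [Ke]. This gives the required bound, and part 2 of Theorem C applies after enlarging $\eta$. ∎

## 7. Optimality in Theorem A

**The speed for NEC.** Let $p=1$ when $\phi=-$, and $p=\varepsilon<1/288$ otherwise. This PCA is monotone, so $Z$ is minus wherever some $X^s$ is minus.

With probability $\varepsilon^{n+1}$, the process $X^{-1}$ is minus at time $0$ on the row $(0,0),\dots,(n,0)$. This forces it to be minus at the origin at time $n$. The event is independent of $X^0$, which by Section 5.3 is plus there with probability at least $1/2$. Hence
$$\mu^+(\omega_0=-)-\mathbb P(X^0_{(0,n)}=-)\ge\tfrac12\varepsilon^{n+1}.$$
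So the speed $(C\varepsilon)^{n+1}$ is optimal up to $C$.

**The range of the noise.** Let $h=1$. Noise of range $\rho$ whose errors of both signs have probability at most $\varepsilon'$ satisfies (H1) and (H2) with $\varepsilon=(2\rho+1)^d\varepsilon'$. So Theorem A applies when $\varepsilon'\rho^d$ is small.

This order is optimal. Let $p=1$ when $\phi=-$. When $\phi=+$, let $p=\varepsilon'$ if there is a minus within distance $\rho$, and $p=0$ otherwise. Then $Z\equiv+$.

Start from i.i.d. minus density $\varepsilon'$, and tile space by cubes of side $\lfloor\rho/2\rfloor$. A cube contains a minus at time $t$ whenever it contains a site with $W<\varepsilon'$ at time $t$, and it or an adjacent cube contained a minus at time $t-1$. For large $\varepsilon'\rho^d$, this dominates supercritical oriented percolation. The minus density then stays bounded away from zero, and relaxation fails.
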